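\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}

\title[A short proof of the mixed Hodge--Riemann relations]
{A short proof of the mixed Hodge--Riemann\\
bilinear relations for compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce the mixed Hodge--Riemann bilinear relations of Dinh and Nguy\^en
from the classical ones, using finite-dimensional linear algebra and the
computation of one derivative. The mixed hard Lefschetz theorem and Lefschetz
decomposition follow.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

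Khovanskii and Teissier observed that intersection numbers of ample divisors
obey the same inequalities as mixed volumes of convex bodies. For K\"ahler
classes $a,b,\omega_1,\ldots,\omega_{n-2}$ on a compact manifold $X$ of
dimension $n$, the counterpart of the Aleksandrov--Fenchel inequality reads
\[
\Big(\int_X ab\,\Omega\Big)^2\geq\int_X a^2\Omega\cdot\int_X b^2\Omega,
\qquad \Omega=\omega_1\cdots\omega_{n-2}.
\]
It reflects the signature of the Hermitian form that $\Omega$ defines on
classes of bidegree $(1,1)$. The mixed Hodge--Riemann relations determine the
corresponding signature in every bidegree. The aim of this note is to give an
elementary proof of them.

Throughout, $X$ is a compact K\"ahler manifold of dimension $n$, and
$\HH^{p,q}\subset H^{p+q}(X,\C)$ is the space of classes of closed
$(p,q)$-forms. It is zero unless $0\leq p,q\leq n$. The cup product is written
by juxtaposition, and classes of even degree commute with all classes. The
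K\"ahler classes form a convex set of real classes in $\HH^{1,1}$. By
\emph{Poincar\'e duality} we mean that $(u,y)\mapsto\int_X u\overline y$ is a
perfect pairing between the finite-dimensional spaces $\HH^{n-q,n-p}$ and
$\HH^{p,q}$.

Let $p,q\geq0$ with $p+q\leq n$. To a real class
$\Omega\in\HH^{n-p-q,n-p-q}$ we attach the Hermitian form\footnote{Formula
(1.2) in the arXiv version of \cite{dn} has $n-p-q$ in place of $p+q$ in the
exponent of $-1$. We use the standard sign, which is already needed for
Theorem \ref{classical}, as the case $n=2$, $p=q=0$ shows.}
\begin{equation}\label{form}
Q_\Omega(x,y):=i^{p-q}(-1)^{\frac{(p+q)(p+q-1)}{2}}\int_X\Omega\,x\,\overline y,
\qquad x,y\in\HH^{p,q}.
\end{equation}
Given also a K\"ahler class $b$, the \emph{primitive subspace} is
\[
P^{p,q}(\Omega,b):=\{x\in\HH^{p,q}:\ \Omega\,b\,x=0\}.
\]
We call $(\Omega,b)$ a \emph{Hodge--Riemann pair in bidegree $(p,q)$} if
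$Q_\Omega$ is positive definite on $P^{p,q}(\Omega,b)$.

Apart from the facts just recalled, the only result we use is the classical
Hodge--Riemann theorem for a single K\"ahler class, see \cite[Section 6.3]{vo}.

\begin{theorem}\label{classical}
For every K\"ahler class $b$ and all $p,q\geq0$ with $p+q\leq n$, the pair
$(b^{n-p-q},b)$ is Hodge--Riemann in bidegree $(p,q)$.
\end{theorem}

Gromov \cite{gr} proposed replacing the power of $b$ by a product of different
K\"ahler classes, and treated bidegree $(1,1)$. Timorin \cite{ti} settled all
bidegrees for forms with constant coefficients on $\C^n$. The general case
consists of the next three theorems, due to Dinh and Nguy\^en \cite{dn}. In
all three, $p,q\geq0$ are integers with $p+q\leq n$, the classes
$\omega_1,\ldots,\omega_{n-p-q},\omega$ are arbitrary K\"ahler classes on $X$,
and $\Omega:=\omega_1\cdots\omega_{n-p-q}$.

\begin{thmA}
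The form $Q_\Omega$ is positive definite on $P^{p,q}(\Omega,\omega)$.
\end{thmA}

\begin{thmB}
Multiplication by $\Omega$ is an isomorphism from $\HH^{p,q}$ onto
$\HH^{n-q,n-p}$.
\end{thmB}

\begin{thmC}
There is a $Q_\Omega$-orthogonal decomposition
\[
\HH^{p,q}=P^{p,q}(\Omega,\omega)\oplus\omega\,\HH^{p-1,q-1}.
\]
\end{thmC}

The earlier proofs known to us follow two routes. The first establishes the
mixed relations at each point of $X$ and passes to cohomology by analysis. In
\cite{dn} this is done with Timorin's theorem, an $L^2$ solution of a
$dd^c$-equation and elliptic regularity. Wang \cite{wa} and Lin \cite{lin}
develop Hodge theory for metrics adapted to a product of K\"ahler forms, and
Lin derives a new proof from it.

The second route is Cattani's \cite{ca}. He starts from Theorem
\ref{classical} and introduces the factors of $\Omega$ one at a time by quoting
the descent lemma of Cattani--Kaplan--Schmid \cite[Lemma 1.16]{cks} and
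Kashiwara--Kawai \cite[Theorem 2.1.5]{kk}. The difficulty then lies in that
lemma, whose proof rests on the theory of variations of Hodge structure, see
\cite[Section 3]{ca}. The recent extensions to nef classes in \cite{hu,liz}
also use the descent lemma.

We keep Cattani's scheme of adding one factor at a time, but we prove the step
directly. This is Proposition \ref{step}, whose statement is essentially the
descent lemma for a K\"ahler class. To add a factor $a$, we move the polarizing
class along a segment starting at $a$ itself, where the conclusion is part of
the hypothesis. If the form first degenerates at a vector $x$, then $ax$ is
primitive for a pair already known to be Hodge--Riemann. It follows that the
form is strictly increasing at $x$, which is impossible at a first
degeneration. No pointwise mixed theorem, differential equation or variation
of Hodge structure enters the argument.

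Two of the tools have a history. Deforming to a known case while keeping track
of a signature goes back to Aleksandrov, and appears in \cite{mm,ti}. Criteria
for the Hodge--Riemann property in terms of the derivatives of a family of
forms were developed by Ross and Toma \cite[Section 3]{rt} and by Lu and Zheng
\cite[Section 4]{luz} for the study of Schur classes; the derivative restricted
to the kernel is the crossing form of \cite{rs}. What we believe to be new is
the choice of the path, together with the identity \eqref{key}, which lets the
induction run on Theorem \ref{classical} alone.

Section 2 contains the inductive step. Theorems A, B and C are read off from it
in Section 3. In Section 4 we record the abstract setting in which the same
proof works.

\section{Preparatory results}

The first proposition is standard linear algebra.

\begin{prop}\label{linear}
Let $p,q\geq0$ with $p+q\leq n$, let $\Omega\in\HH^{n-p-q,n-p-q}$ be real and
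let $b$ be a K\"ahler class.
\begin{enumerate}
\item[{\rm (a)}] If $(\Omega,b)$ is Hodge--Riemann in bidegree $(p,q)$, then
multiplication by $\Omega$ is an isomorphism $\HH^{p,q}\to\HH^{n-q,n-p}$.
\item[{\rm (b)}] Suppose that multiplication by $\Omega b^2$ is an isomorphism
\[
T:\HH^{p-1,q-1}\to\HH^{n-q+1,n-p+1}.
\]
This is automatic if $pq=0$, as both spaces vanish. Then
\[
\HH^{p,q}=P^{p,q}(\Omega,b)\oplus b\,\HH^{p-1,q-1},
\]
the sum is $Q_\Omega$-orthogonal, and the projection onto the first summand is
$x\mapsto x-b\,T^{-1}(\Omega bx)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If $\Omega x=0$, then $x$ is primitive and $Q_\Omega(x,x)=0$, so $x=0$.
The two spaces have the same dimension by Poincar\'e duality.

(b) For $x\in\HH^{p,q}$ and $z\in\HH^{p-1,q-1}$, the class $x-bz$ is primitive
if and only if $Tz=\Omega bx$. This gives the direct sum and the projection. If
$x$ is primitive, then $Q_\Omega(x,bz)$ is a multiple of
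$\int_X\Omega bx\,\overline z=0$.
\end{proof}

Call a real class $\Theta\in\HH^{j,j}$ \emph{admissible} if $(\Theta b^k,b)$ is
Hodge--Riemann in bidegree $(p,q)$ for every K\"ahler class $b$ and all
integers $p,q,k\geq0$ with $p+q+j+k=n$. The next proposition is the heart of
the proof.

\begin{prop}\label{step}
If $\Theta\in\HH^{j,j}$ is admissible and $a$ is a K\"ahler class, then
$\Theta a$ is admissible.
\end{prop}

\begin{proof}
Let $p,q,k\geq0$ with $p+q+j+k+1=n$. We show by induction on $p$ that
$(\Theta ab^k,b)$ is Hodge--Riemann in bidegree $(p,q)$ for every K\"ahler
class $b$. Fix $b$, and for $0\leq t\leq1$ put
\[
b_t:=(1-t)a+tb,\qquad \Omega_t:=\Theta a\,b_t^k,\qquad
Q_t:=Q_{\Omega_t},\qquad P_t:=P^{p,q}(\Omega_t,b_t).
\]
Each $b_t$ is a K\"ahler class. Since $\Theta$ is admissible, the pair
$(\Omega_0,b_0)=(\Theta a^{k+1},a)$ is Hodge--Riemann in bidegree $(p,q)$. In
particular, by Proposition \ref{linear}(a),
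\begin{equation}\label{start}
\Theta a^{k+1}x\neq0\qquad\text{for all non-zero } x\in\HH^{p,q}.
\end{equation}

Proposition \ref{linear}(b) applies to each pair $(\Omega_t,b_t)$. If $pq=0$
there is nothing to check. Otherwise
$(\Omega_tb_t^2,b_t)=(\Theta ab_t^{k+2},b_t)$ is Hodge--Riemann in bidegree
$(p-1,q-1)$ by induction, and Proposition \ref{linear}(a) gives the required
isomorphism. Thus we have $Q_t$-orthogonal decompositions
\begin{equation}\label{split}
\HH^{p,q}=P_t\oplus b_t\HH^{p-1,q-1},\qquad 0\leq t\leq 1.
\end{equation}
The formula for the projection $\pi_t$ onto $P_t$ shows that it is smooth in
$t$.

\smallskip
\noindent\emph{The first degeneration.} Suppose that $Q_1$ is not positive
definite on $P_1$. Fix a norm on $\HH^{p,q}$. The set
\[
\big\{(t,x)\in[0,1]\times\HH^{p,q}:\ \Vert x\Vert=1,\ \ \Omega_tb_tx=0,\ \
Q_t(x,x)\leq0\big\}
\]
is compact and non-empty. Choose a point $(s,x)$ in it with $s$ minimal. Then
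$s>0$, and $Q_t$ is positive definite on $P_t$ for $t<s$. For every $y\in P_s$
we get
\[
Q_s(y,y)=\lim_{t\nearrow s}Q_t(\pi_ty,\pi_ty)\geq0.
\]
Hence $Q_s(x,x)=0$, and $x$ is $Q_s$-orthogonal to $P_s$ by the
Cauchy--Schwarz inequality. By \eqref{split}, it is $Q_s$-orthogonal to all of
$\HH^{p,q}$. Poincar\'e duality now gives
\begin{equation}\label{null}
\Omega_sx=\Theta b_s^k\,(ax)=0.
\end{equation}
Comparing with \eqref{start}, we see that $k\geq1$ and $ax\neq0$.

\smallskip
\noindent\emph{The derivative.} The smooth function $f(t):=Q_t(\pi_tx,\pi_tx)$
is non-negative on $[0,s]$ and vanishes at $s$. Therefore $f'(s)\leq0$.

Since $\pi_sx=x$ and $Q_s(x,\cdot)=0$, the terms of $f'(s)$ in which $\pi_t$ is
differentiated vanish. So $f'(s)=Q_{\Omega'_s}(x,x)$, where $\Omega'_s$ is the
derivative of $\Omega_t$ at $t=s$. From $s(b-a)=b_s-a$ we obtain
\[
s\,\Omega'_s=k\,\Theta a\,b_s^{k-1}(b_s-a)=k\,\Omega_s-k\,\Theta a^2b_s^{k-1}.
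\]
The term $k\,\Omega_s$ contributes nothing, by \eqref{null}. The constant in
\eqref{form} changes sign when $(p,q)$ is replaced by $(p+1,q+1)$.
Consequently,
\begin{equation}\label{key}
s\,f'(s)=-k\,Q_{\Theta a^2b_s^{k-1}}(x,x)=k\,Q_{\Theta b_s^{k-1}}(ax,ax).
\end{equation}
We have $(p+1)+(q+1)+j+(k-1)=n$ and $\Theta$ is admissible, so
$(\Theta b_s^{k-1},b_s)$ is Hodge--Riemann in bidegree $(p+1,q+1)$. By
\eqref{null}, the non-zero class $ax$ is primitive for this pair. Thus
\eqref{key} gives $f'(s)>0$, a contradiction.
\end{proof}

\section{Proof of the main results}

\noindent{\bf Proof of Theorem A.} Theorem \ref{classical} says that the class
$1\in\HH^{0,0}$ is admissible. By Proposition \ref{step}, so are $\omega_1$,
$\omega_1\omega_2,\ldots,$ and finally
$\Omega=\omega_1\cdots\omega_{n-p-q}$. Now take $\Theta=\Omega$, $k=0$ and
$b=\omega$ in the definition of admissibility. \hfill$\square$

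\medskip

\noindent{\bf Proof of Theorem B.} Combine Theorem A with Proposition
\ref{linear}(a). \hfill$\square$

\medskip

\noindent{\bf Proof of Theorem C.} Apply Proposition \ref{linear}(b) with
$b=\omega$. When $p,q\geq1$, its hypothesis is Theorem B in bidegree
$(p-1,q-1)$ for the product $\Omega\omega^2$. \hfill$\square$

\section{An abstract version of the Hodge--Riemann theorem}

The argument uses only a few formal properties of the cohomology of $X$. Let
$V=\bigoplus_{0\leq p,q\leq n}V^{p,q}$ be a finite-dimensional complex vector
space with a non-degenerate sesquilinear form $\langle\cdot,\cdot\rangle$.
Assume that $V^{p,q}$ is orthogonal to every summand other than $V^{n-q,n-p}$,
and that $\langle y,x\rangle=(-1)^{p+q}\overline{\langle x,y\rangle}$ for
$x\in V^{p,q}$. Let $\K$ be a non-empty convex set of commuting self-adjoint
endomorphisms of $V$ of bidegree $(1,1)$. Define $Q_\Omega$ by \eqref{form},
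with $\langle\Omega x,y\rangle$ in place of the integral.

\begin{prop}\label{abstract}
If the conclusion of Theorem \ref{classical} holds on $V$ for every $b\in\K$,
then Theorems A, B and C hold on $V$ for all
$\omega_1,\ldots,\omega_{n-p-q},\omega\in\K$.
\end{prop}

\begin{proof}
In Sections 2 and 3, replace $\HH^{p,q}$ by $V^{p,q}$ and K\"ahler classes by
elements of $\K$. Let $\Theta$ and $\Omega$ stand for real homogeneous
polynomials in elements of $\K$. The non-degeneracy of
$\langle\cdot,\cdot\rangle$ takes the place of Poincar\'e duality, and the
proofs are otherwise unchanged.
\end{proof}

For the space of forms with constant coefficients on $\C^n$, this is Timorin's
theorem \cite{ti}, which is thus a consequence of the argument. Up to
conventions of grading and sign, Proposition \ref{abstract} also contains
Cattani's mixed theorems for polarized Hodge--Lefschetz modules
\cite[Section 4]{ca}. The full descent lemma of \cite{cks,kk} allows $a$ to lie
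on the boundary of the cone. That case is not needed for these theorems, and we
do not treat it.

\end{document}
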